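\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{center}
\textbf{\large Infinitely Many Closed Chains on Positive CR Three-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Call a strictly pseudoconvex CR manifold positive if its Fefferman circle bundle has a flat connection with spacelike leaves. Examples are all structures near the left-invariant ones on $SU(2)$, and all structures with a pseudo-Einstein contact form of positive Webster curvature. We prove that every positive CR structure on the tight three-sphere has infinitely many closed chains. No symmetry, genericity or embeddability is assumed. The same conclusion holds on every closed positive CR three-manifold not covered by an overtwisted sphere. The proof converts the chain flow on the sphere into the characteristic flow of a hypersurface in $\C^3$ asymptotic to a hyperboloid. A holonomy computation shows that Cartan's curvature makes the orbits near infinity drift, and Viterbo's spectral invariants turn this drift into closed orbits.
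\end{abstract}

\section{Introduction and Results.}

Through each point of a strictly pseudoconvex CR manifold, in each direction transverse to the contact planes, there runs one chain. These curves go back to Cartan \cite{Cartan}, and Chern and Moser \cite{ChernMoser} proposed them as the CR counterpart of geodesics. Fefferman \cite{Fefferman} obtained them as projections of the light rays of a conformal Lorentzian metric on a circle bundle. Castro and Montgomery \cite{CM} used this metric to integrate the chains of the left-invariant structures on $S^3=SU(2)$. They found an abundance of closed chains, filling the resonant tori of an integrable system. Our aim is to produce infinitely many closed chains when there is no symmetry at all.

Cheng, Marugame, Matveev and Montgomery \cite{CMMM} showed that chains are the geodesics of a Kropina metric, a Finsler metric which is singular along the contact planes. They deduced that chains join any two points of a closed connected manifold when this metric can be taken globally positive. We work under a hypothesis of the same kind. All structures are $C^\infty$.

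\begin{definition}
A strictly pseudoconvex CR manifold is {\em positive} if its Fefferman circle bundle has a flat connection whose leaves are spacelike.
\end{definition}

On $S^3$ this asks for a spacelike section, which is an open and CR-invariant condition. For the left-invariant structure of modulus $a$, the Fefferman metric computed in \cite{CM} restricts on the invariant section to
$$\tfrac1a(\omega^1)^2+a(\omega^2)^2+\tfrac12\big(a+\tfrac1a\big)(\omega^3)^2,$$
so all these structures are positive. A pseudo-Einstein contact form with positive Webster curvature also gives positivity \cite[Section 4]{CMMM}.

The closed geodesic problem for Kropina metrics is raised in \cite[Question 2.5.1]{BM}. Caponio, Giannoni, Masiello and Suhr \cite{CGMS} solved it in nontrivial free homotopy classes for contact distributions, and in some symmetric situations. Their results do not apply to a general CR sphere. We prove:

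\begin{theorem}\label{main}
Let $M$ be a closed connected positive CR three-manifold whose universal cover is not an overtwisted three-sphere. Then $M$ has infinitely many geometrically distinct closed chains.
\end{theorem}

Tightness is stable under perturbation, and embeddable CR structures are fillable, hence tight. So we obtain:

\begin{corollary}
A strictly pseudoconvex CR structure on $S^3$ has infinitely many closed chains if

(i) it is sufficiently close to a left-invariant structure, of any modulus; or

(ii) it is embeddable and has a pseudo-Einstein contact form of positive Webster curvature.
\end{corollary}

The heart of the matter is the sphere. Recall that a CR manifold is {\em spherical} if it is locally equivalent to the standard sphere. A closed chain has a length (section \ref{normal}) and, on $S^3$, a mean index (section \ref{spectral}). Their ratio is unchanged by iteration.

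\begin{theorem}\label{sphere}
For a positive, non-spherical CR structure on the tight three-sphere, the ratio of mean index to length takes infinitely many values on the closed chains.
\end{theorem}

Theorem \ref{main} follows when $\pi_1(M)$ is finite. Indeed the universal cover is then $S^3$, and a spherical structure has infinitely many small closed chains in every chart. Infinite fundamental groups are treated by classical methods in the appendix.

\medskip
{\bf Remark.} Theorem \ref{main} is an analogue for chains of the theorem of Bangert \cite{Bangert} and Franks \cite{Franks} on closed geodesics of two-spheres. (For Riemannian spheres of higher dimension see the recent preprint \cite{OAI}.) Its Finsler analogue is false: Katok's metrics on $S^3$ can have just four closed geodesics \cite{Ziller}. Our proof exploits the singularity of the Kropina metric. We have not been able to remove the hypotheses of positivity and tightness.

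\medskip
The picture behind the proof comes from mechanics. A chain nearly tangent to the contact planes runs around a tiny circle, like a charge in a strong magnetic field, and the circle drifts slowly. For sub-Riemannian geodesics the analogous drift is the Reeb flow, and Colin de Verdi\`ere \cite{CdV} found closed geodesics near its nondegenerate closed orbits. For chains the drift may vanish on a complicated set, and we use only that it is nonzero somewhere. The scheme of the argument is that of Viterbo's theorem \cite{V92} that a nontrivial compactly supported Hamiltonian map of $\R^{2n}$ has infinitely many nontrivial periodic orbits. Since we have no global return map, we count turns by the mean index, comparing action and index in the spirit of Ginzburg and G\"urel \cite{GG}.

\subsection{Outline}
Theorem \ref{sphere} is proved in five steps, one to a section.

\smallskip
Step 0. {\bf A normal form. (Section \ref{normal})} The chains are the orbits of a homogeneous Hamiltonian $G$ on $T^*S^3$. A canonical transformation makes $G$ agree to second order, along its zero set, with the Hamiltonian $q$ of the standard sphere.

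Step 1. {\bf The hyperboloid. (Section \ref{model})} After deleting that zero set, we embed the phase space in $\C^3$ so that $q$ becomes a Hermitian form of signature $(2,1)$.

Step 2. {\bf The drift. (Section \ref{drift})} If the structure is not spherical, the time $k$ map of $G$ displaces a set whose size tends to infinity with $k$.

Step 3. {\bf Spectral invariants. (Section \ref{spectral})} We bound from below the spectral invariant of certain Hamiltonians concentrated near the hyperboloid $q=1$.

Step 4. {\bf Closed orbits. (Section \ref{closed})} We attach two spectral numbers to the time $k$ map, and suitably normalize them. By steps 2 and 3 their sum tends to infinity. If Theorem \ref{sphere} were false, both would be bounded above along a subsequence.

\section{A normal form for the chain Hamiltonian (step 0).}\label{normal}

\subsection{Preliminaries.}
Let $\theta$ be a contact form for the contact planes $\xi$ of $M$, with positive Levi form $L_\theta$. Suppose $M$ is positive. In a suitably scaled local fiber coordinate $\gamma$, constant on the leaves, the Fefferman metric \cite{Lee} reads
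$$h+\theta\otimes d\gamma+d\gamma\otimes\theta .$$
Here $h$ is a Riemannian metric on $M$ with $h|_\xi=L_\theta$. A covector $p+P\,d\gamma$ is null when $(P-\langle p,\theta\rangle_h)^2=|\theta|_h^2|p|_h^2$. Solving for the conserved momentum $P$ leads to the Hamiltonian
\begin{equation}\label{G}
G(p)=\pi\big(|\theta|_h\,|p|_h-\langle p,\theta\rangle_h\big).
\end{equation}
It is smooth off the zero section, homogeneous of degree one, and nonnegative. Its zero set there is the cone $\Sigma$ of positive multiples of $\theta$. The orbits in $\{G>0\}$ project to the chains.

The velocity $v=\partial G/\partial p$ ranges over the nonzero points of the sphere $h(v,v)=-2\pi\theta(v)$, and each line transverse to $\xi$ contains exactly one of these. So the level $\{G=1\}$ is the space of transverse lines, and its closed orbits correspond bijectively to the closed chains. Time along an orbit is length for the Kropina metric
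\begin{equation}\label{kropina}
F(v)=-\frac{h(v,v)}{2\pi\,\theta(v)},\qquad \theta(v)<0 .
\end{equation}
This is the Hamiltonian form of \cite[Theorem 1.1]{CMMM}. Multiplying $h$ by a constant only rescales time.

\subsection{The case of the sphere.}
Let $M=S^3$ with $\xi$ tight. By Eliashberg's uniqueness theorem \cite{El} we may take $S^3\subset\C^2$ and $\theta_x(v)=\Re\langle v,ix\rangle$, where $\langle\,,\rangle$ is the Hermitian product. Put $x^\perp=(-\bar x_2,\bar x_1)$. Identify covectors with vectors by the round metric, and let $p_0$ and $p'=(p_1,p_2)$ be the components of $p$ in the frame $ix,\,x^\perp,\,ix^\perp$. Then $\Sigma=\{p'=0,\ p_0>0\}$. For the round metric, (\ref{G}) becomes
$$q=\pi(|p|-p_0).$$

\begin{lemma}\label{nf}
There is a homogeneous symplectomorphism $\Phi$ of $T^*S^3\setminus0$, fixing $\Sigma$ pointwise, such that, after a constant rescaling of $h$, the function $G\circ\Phi-q$ vanishes to third order on $\Sigma$.
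\end{lemma}

{\bf Proof.} The area form of $h|_\xi$ is a constant multiple of $d\theta$. Rescale $h$ so that the matrix $\mathsf h(x)$ of $h|_\xi$ in the frame $x^\perp,ix^\perp$ has determinant one. Expanding (\ref{G}) near $\Sigma$ gives
\begin{equation}\label{expand}
G=\pi\,\frac{\mathsf h^{-1}p'\cdot p'}{2p_0}+O(|p'|^3/p_0^2),
\end{equation}
and $q$ has the same expansion with $\mathsf h=1$.

For a symmetric matrix $\mathsf b(x)$ take the Hamiltonian $(\mathsf b\,p'\cdot p')/p_0$, cut off outside a conic neighborhood of $\Sigma$. Its flow is homogeneous and fixes $\Sigma$ pointwise. Since $\{p_1,p_2\}=\pm2p_0$, along this flow
$$\dot p'=\pm4\,\mathsf j\,\mathsf b\,p'+O(|p'|^2/p_0),$$
where $\mathsf j$ is rotation by a right angle. The matrix $\frac12\log\mathsf h$ is traceless, so it equals $\pm4\,\mathsf j\,\mathsf b$ for a symmetric $\mathsf b$. The time one map $\Phi$ then sends $p'$ to $\mathsf h^{1/2}p'+O(|p'|^2/p_0)$. Substitute this in (\ref{expand}). QED

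\section{The hyperboloid model (step 1).}\label{model}

Write points of $\C^3$ as $(z_0,z)$ with $z=(z_1,z_2)$. Let $\lambda=\frac12\Im\sum_j\bar z_j\,dz_j$. Hamiltonian fields are defined by $i_{X_H}d\lambda=-dH$, and $\varphi^t_H$ denotes the flow. Set
$$q=\pi(|z|^2-|z_0|^2),\qquad r=\pi|z|^2 .$$
The next proposition justifies the double use of the letter $q$. The flow
$$\varphi_q^t(z_0,z)=(e^{-2\pi it}z_0,\ e^{2\pi it}z)$$
is a loop of Maslov index $1$. The functions $q$ and $r$ generate an action of $\R^2/\Z^2$, which is free where $z_0\ne0$ and $z\neq0$.

On the cone $\{q>0\}$ put $\hat z=z/|z|$, $s=\sqrt{q/\pi}$, $u=z_0\hat z$ and $v=s\hat z^\perp$. Define $\Psi(z_0,z)=(x,p)$ by
\begin{equation}\label{Psi}
x=\frac{u+v}{|z|},\qquad p=\frac{i|z|}{2}(u-v).
\end{equation}

\begin{proposition}
$\Psi$ is a diffeomorphism from $\{q>0\}\subset\C^3$ onto the complement of $\Sigma$ in $T^*S^3\setminus0$. It pulls the canonical one-form back to $\lambda$, and $\pi(|p|-p_0)$ back to $q$.
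\end{proposition}

{\bf Proof.} We have $\langle u,v\rangle=0$ and $|u|^2+|v|^2=|z|^2$. Hence $|x|=1$, $\Re\langle p,x\rangle=0$, and
\begin{equation}\label{components}
|p|=\tfrac12(|z_0|^2+s^2),\qquad p_0=\tfrac12(|z_0|^2-s^2),\qquad p_1+ip_2=-isz_0 .
\end{equation}
Conversely $(x,p)$ determines $|z|^2=2|p|$, and then $u$ and $v$ by (\ref{Psi}). These two vectors are orthogonal, and $v=0$ exactly on $\Sigma$. Off $\Sigma$ we recover $\hat z$ from $v$, and $z_0$ from $u$. Finally, using $\langle u,v\rangle=0$ and $\Im\langle d\hat z^\perp,\hat z^\perp\rangle=-\Im\langle d\hat z,\hat z\rangle$,
\begin{align*}
2\Re\langle p,dx\rangle&=\Im\langle du,u\rangle-\Im\langle dv,v\rangle\\
&=\Im(\bar z_0dz_0)+(|z_0|^2+s^2)\Im\langle d\hat z,\hat z\rangle=2\lambda .\qquad\hbox{QED}
\end{align*}

On $\C^3$ we write $G$ for $G\circ\Phi\circ\Psi$. It is positive and homogeneous of degree two on $\{q>0\}$. The chain flow is the flow of $G$ on the hypersurface
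$$S=\{G=1\}.$$

{\bf Coordinates near infinity.} Where $z_0\ne0$ define $\vartheta\in\R/\Z$ and $w\in\C^2$ by
$$z_0=|z_0|e^{-2\pi i\vartheta},\qquad z=e^{2\pi i\vartheta}w .$$
Then $\lambda=q\,d\vartheta+\frac12\Im\langle dw,w\rangle$, so $(q,\vartheta,w)$ are Darboux coordinates. Put $\hat w=w/|w|$ and $\sigma=s/|w|\in(0,1]$. We have
$$u/|z|=\sqrt{1-\sigma^2}\,\hat w,\qquad v/|z|=\sigma e^{-2\pi i\vartheta}\hat w^\perp .$$
So $x$ and $p/|p|$ are smooth functions of $(\vartheta,\hat w,\sigma)$ up to $\sigma=0$, which corresponds to $\Sigma$. Lemma \ref{nf} becomes
\begin{equation}\label{asym}
G=q\,\big(1+\sigma\,\Gamma(\vartheta,\hat w,\sigma)\big),\qquad \Gamma\hbox{ smooth on }\R/\Z\times S^3\times[0,\tfrac12].
\end{equation}
In particular $q/C\le G\le Cq$ on $\{q>0\}$ for some constant $C\ge1$.

\section{The drift of small chains (step 2).}\label{drift}

\subsection{The return map.}
By (\ref{asym}), the part of $S$ where $|w|$ is large is a graph $q=1+O(1/|w|)$ over $(\vartheta,w)$. On it $\dot\vartheta=1+O(1/|w|)$, and $dw/d\vartheta$ is $|w|^{-2}$ times a smooth function of $(\vartheta,\hat w,1/|w|)$. The return map $\mathcal P$ of the section $\vartheta=0$ is therefore smooth in $(\hat w,1/|w|)$, and has an asymptotic expansion
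\begin{equation}\label{return}
\mathcal P(w)\sim w+\sum_{d\ge2}V_d(w),
\end{equation}
where $V_d$ is a smooth vector field on $\C^2\setminus0$, homogeneous of degree $-d$.

\begin{lemma}\label{holonomy}
If every $V_d$ vanishes identically, the CR structure is spherical.
\end{lemma}

Before proving this we draw the consequence that we need.

\begin{proposition}\label{displace}
Suppose the structure is not spherical. Then there are $\eta\in(0,\frac18)$, an open ball $B$ with closure in $\C^2\setminus0$, and numbers $\Lambda_k\to\infty$, such that the sets
$$U_k=\{\,|q-1|<\eta,\ \ \vartheta\in\R/\Z,\ \ w\in\Lambda_kB\,\}$$
satisfy $\varphi_G^k(U_k)\cap U_k=\emptyset$ for all large integers $k$.
\end{proposition}

{\bf Proof.} Let $V_d$ be the first nonzero term of (\ref{return}), with local flow $f^t$. Choose $W_0$ and $t_0>0$ with $f^{t_0}(W_0)\ne W_0$, and define $\Lambda=\Lambda_k$ by $t_0\Lambda^{d+1}=k$. In the variable $W=w/\Lambda$ the return map is
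$$W\mapsto W+\frac{t_0}{k}\big(V_d(W)+O(1/\Lambda)\big).$$
This is an Euler scheme for $V_d$, so $k+o(k)$ iterations converge to $f^{t_0}$, uniformly near $W_0$. Along these orbits $\vartheta$ makes $k+o(k)$ turns in time $k$, and $w$ moves by $o(1)$ within each turn. By homogeneity, on a level $G=g$ near $1$ the map $\varphi_G^k$ sends $W$ to $g^{1/2}f^{t_0}(g^{-1/2}W)+o(1)$. Take $\eta$ small and $B$ a small ball about $W_0$. QED

\subsection{Cartan's structure equations.}
Fix $x_*\in S^3$. Choose Darboux coordinates $(\zeta,\tau)\in\C\times\R$ centered there, in which the CR structure is given by the coframe
$$\theta_0=d\tau+\tfrac i2(\zeta\,d\bar\zeta-\bar\zeta\,d\zeta),\qquad
\theta_1=\frac{d\zeta+\varkappa\,d\bar\zeta}{\sqrt{1-|\varkappa|^2}},\qquad \varkappa(0)=0 .$$
The transverse lines are $\theta_1+\mu\theta_0=0$, with slope $\mu\in\C$.

We recall Cartan's construction \cite{Cartan,Jacobowitz}. On a bundle with fiber coordinates $(\ell,\mu,\nu)\in\C^*\times\C\times\R$ there is a canonical coframe, consisting of real forms $\Omega=|\ell|^2\theta_0$ and $\Omega_4$, and complex forms $\Omega_1=\ell(\theta_1+\mu\theta_0)$, $\Omega_2$ and $\Omega_3$. It satisfies
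\begin{align*}
d\Omega_1&=-\Omega_1\wedge\Omega_2-\Omega\wedge\Omega_3,\\
d\Omega_2&=2i\,\Omega_1\wedge\bar\Omega_3+i\,\bar\Omega_1\wedge\Omega_3-\Omega\wedge\Omega_4,\\
d\Omega_3&=-\Omega_1\wedge\Omega_4-\bar\Omega_2\wedge\Omega_3-\mathcal Q\,\Omega\wedge\bar\Omega_1 .
\end{align*}
The coefficients of these forms depend smoothly on the coordinates and on a finite jet of $\varkappa$. The form $\Omega_2$ is $d\ell/\ell+\nu\Omega$ plus a combination of $\theta_0,\theta_1,\bar\theta_1$ independent of $\nu$. The curvature is $\mathcal Q=Q(\zeta,\tau)/(\ell\bar\ell^3)$, and $Q\equiv0$ exactly when the structure is spherical. The equations $\Omega_1=\Omega_3=0$ define a foliation. It is the pull-back of the foliation of the space of transverse lines $(\zeta,\tau,\mu)$ by chains. These chains agree with Fefferman's \cite{BDS}.

We need two consequences. First, let a curve in a leaf be varied through such curves, with variation field $Y$. Put $y_1=\Omega_1(Y)$ and $y_2=\Omega_3(Y)$. With all forms evaluated on the velocity of the curve, the structure equations give
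\begin{equation}\label{jacobi}
\dot y_1=\Omega_2\,y_1-\Omega\,y_2,\qquad
\dot y_2=\Omega_4\,y_1-\bar\Omega_2\,y_2-\mathcal Q\,\Omega\,\bar y_1 .
\end{equation}
This system computes the linear holonomy of the foliation. Second, $\alpha=\Im\Omega_2$ satisfies
\begin{equation}\label{dalpha}
d\alpha=3\Re(\Omega_1\wedge\bar\Omega_3),
\end{equation}
so vectors tangent to the leaves lie in the kernel of $d\alpha$.

Let $Z$ be the vector field on which $\Omega=\Omega_4=1$ and $\Omega_1=\Omega_2=\Omega_3=0$.

\medskip
{\bf The flat case.} When $\varkappa=0$, the circle $\zeta=e^{2it}$, $\tau=0$, $0\le t\le\pi$, is a chain. On it $\theta_0=2\,dt$ and $\mu=-i\zeta$. Lift it so that $\Omega=1$ and $\Omega_2=0$ on the velocity. This sets $|\ell|^2=\frac12$, and determines $\nu$ and the rate of change of $\arg\ell$. Now (\ref{jacobi}) reads $\ddot y_1=-\Omega_4y_1$.

Heisenberg translations give solutions. The field $\partial_\tau$ gives $y_1=-i\ell\zeta$. The translation with $d\zeta(Y)=1$ has $\theta_0(Y)=i(\zeta-\bar\zeta)$ and gives $y_1=\ell\zeta^2$. Their Wronskian is a multiple of $\ell^2\zeta^3$ and must be constant. So we may take
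\begin{equation}\label{ell}
\ell=2^{-1/2}e^{-3it}.
\end{equation}
The two solutions are then multiples of $e^{\mp it}$, which forces $\Omega_4=1$. Thus the lifted circle is an orbit of $Z$.

\subsection{Proof of Lemma \ref{holonomy}.}
Assume all $V_d$ vanish. We show $Q(x_*)=0$. Write $O(\eps^\infty)$ for a quantity which is $O(\eps^N)$ for every $N$.

\smallskip
{\em Rescaling.} Let $\varkappa_\eps(\zeta,\tau)=\varkappa(\eps\zeta,\eps^2\tau)$. This is a smooth family of CR structures, flat at $\eps=0$. For $\eps>0$ a dilation identifies it with the original structure, and slope $\mu$ corresponds to original slope $\mu/\eps$. Its invariant is $\eps^4Q(\eps\zeta,\eps^2\tau)$.

Let $\mathcal T$ be a small piece of the transversal $\arg\mu=-\pi/2$ around the initial point $(1,0,-i)$ of the flat circle. Let $\mathcal P_\eps$ be the first return map of the chains of $\varkappa_\eps$ to $\mathcal T$. It is jointly smooth in $\eps$ and the point. We claim
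\begin{equation}\label{flat}
\mathcal P_\eps=\mathrm{id}+O(\eps^\infty),\qquad d\mathcal P_\eps=1+O(\eps^\infty).
\end{equation}
By (\ref{expand}) and (\ref{components}), the velocity of a chain has $\theta_1$-component of exact order $\sigma$ and $\theta_0$-component of exact order $\sigma^2$. So its position, and $\sigma$ times its original slope, are smooth functions of $(\vartheta,\hat w,\sigma)$ up to $\sigma=0$. At $\sigma=0$ the first is independent of $\vartheta$, while the second circles the origin once, with nonzero angular speed, as $\vartheta$ makes one turn. The points of $\mathcal T$ therefore have $\sigma$ comparable to $\eps$. Since all $V_d$ vanish, one turn of $\vartheta$ brings such a point back to within $O(\eps^\infty)$ of itself. The dilation costs only a fixed power of $\eps$, and the first estimate follows. It says that the Taylor series of $\mathcal P_\eps-\mathrm{id}$ in $\eps$ vanishes at every point of $\mathcal T$, which implies the second.

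\smallskip
{\em A closed loop.} In the Cartan bundle of $\varkappa_\eps$ form a loop $c_\eps$ from three arcs, depending smoothly on $\eps\ge0$. Start at the initial point of the lifted flat circle, and follow $Z$ until the projection returns to $\mathcal T$. This takes time $t_\eps=\pi+O(\eps)$. Next, keeping $(\zeta,\tau,\mu)$ fixed, move $(\ell,\nu)$ back to their initial values. Close up with a straight segment, which has length $O(\eps^\infty)$ by (\ref{flat}).

Let $I(\eps)=\oint_{c_\eps}\alpha$. For $\eps>0$ the dilations carry all these loops into one Cartan bundle, so
$$I'(\eps)=\oint d\alpha(\partial_\eps c_\eps,\dot c_\eps)\,dt .$$
The $\Omega_1$ and $\Omega_3$ components of $\partial_\eps c_\eps$ are $O(1/\eps)$. The first two arcs lie in a leaf and contribute nothing, by (\ref{dalpha}). Hence $I(\eps)=I(0)+O(\eps^\infty)$.

Let $\mathcal M_\eps$ and $\mathcal V_\eps$ be the real-linear maps of $\C^2$ obtained by solving (\ref{jacobi}) along the first and second arcs. By (\ref{flat}), $\mathcal V_\eps\mathcal M_\eps=1+O(\eps^\infty)$. On the second arc $\Omega=0$, so (\ref{jacobi}) is complex-linear with trace $2i\alpha$. On the first arc $\alpha=0$. Thus $\mathcal V_\eps$ is complex-linear with determinant $e^{2iI(0)}+O(\eps^\infty)$. Writing $\mathcal M_\eps^{\C}$ for the complex-linear part of $\mathcal M_\eps$, we conclude
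\begin{equation}\label{const}
\det\mathcal M^{\C}_\eps=\mathrm{const}+O(\eps^\infty).
\end{equation}

\smallskip
{\em The same determinant, computed directly.} Along the first arc
$$\dot y_1=-y_2,\qquad\dot y_2=y_1-\mathcal Q(t)\bar y_1,\qquad
\mathcal Q(t)=4\eps^4Q(x_*)e^{-6it}+O(\eps^5),$$
by (\ref{ell}). Let $\mathsf R(t)$ be the real rotation matrix of angle $t$, and put $y=\mathsf R(t)\tilde y$. Then
$$\frac{d\tilde y}{dt}=-\mathcal Q(t)\,\mathsf N(t)\,\overline{\tilde y},\qquad
\mathsf N(t)=\mathsf R(-t)\begin{pmatrix}0&0\\1&0\end{pmatrix}\mathsf R(t),$$
and $\operatorname{tr}\mathsf N(t)\mathsf N(t')=-\sin^2(t-t')$. The complex-linear part of the solution operator consists of the even terms of its Picard series. Therefore
\begin{align*}
\det\mathcal M_\eps^{\C}
&=1-\iint_{0<t'<t<t_\eps}\mathcal Q(t)\overline{\mathcal Q(t')}\sin^2(t-t')\,dt'dt+O(\eps^{16})\\
&=1-16\,\eps^8|Q(x_*)|^2\int_0^\pi(\pi-t)e^{-6it}\sin^2t\,dt+O(\eps^9).
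\end{align*}
For even $n\ne0$ we have $\int_0^\pi(\pi-t)e^{-int}dt=-i\pi/n$. So the last integral is
$$-i\pi\Big(\frac1{12}-\frac1{16}-\frac1{32}\Big)=\frac{i\pi}{96}\neq0 .$$
Comparison with (\ref{const}) gives $Q(x_*)=0$. QED

\section{Spectral invariants (step 3).}\label{spectral}

\subsection{Generalities.}
A closed orbit of a Hamiltonian $H$ on $\C^3$ has {\em action} $\int(H\,dt-\lambda)$. Its linearized flow has a {\em mean index} $\Delta$, normalized so that the loop $e^{2\pi it}$, $0\le t\le1$, on $\C$ has $\Delta=2$. See \cite{SZ}. The mean index is continuous in the path and homogeneous under iteration. Multiplying the path by a loop adds twice the Maslov index of the loop.

A closed orbit of a function $f(H)$ has the same mean index as the underlying orbit of $H$, followed for the corresponding signed time. Indeed the two linearized flows differ by a shear along $X_H$, which can be scaled to zero without changing the spectrum at the endpoint.

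To the time one map $\psi$ of a compactly supported Hamiltonian $H$, possibly time dependent, Viterbo \cite{V92} assigns a number $c_+(\psi)$. We write it $c(\psi)$ or $c(H)$, and use the following properties.

\begin{enumerate}
\item[(c1)] $c(\psi)$ is the action of a fixed point of $\psi$ with $|\Delta|\le6$.
\item[(c2)] $c(0)=0$ and $c(H)-c(H')\le\sup(H-H')$. In particular $c$ is continuous and monotone in $H$.
\item[(c3)] $c(\psi\psi')\le c(\psi)+c(\psi')$. Moreover $c$ is invariant under Hamiltonian conjugation, and conjugation by a dilation of ratio $t$ multiplies it by $t^2$.
\item[(c4)] If $H$ is supported in a cylinder $\{|z_2|<a\}$, in any unitary coordinates, then $c(H)\le\pi a^2$.
\item[(c5)] If $\psi$ displaces the support of $E$ from itself, then $c(\psi\varphi_E^1)=c(\psi)$.
\item[(c6)] For each closed Lagrangian submanifold there is $c_0>0$ such that every neighborhood of it supports a Hamiltonian $H$ with $c(H)\ge c_0$.
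\end{enumerate}

Properties (c1)--(c5) are the standard ones from \cite{V92}. The index bound in (c1) combines the Morse index estimate for a minimax critical point \cite{V88} with the identification of Morse and Maslov indices \cite{V87}; see also \cite{Theret}. Any absolute constant in place of $6$ would serve. Property (c6) is Hermann's theorem \cite{Hermann} that closed Lagrangians have nonzero Viterbo capacity.

\subsection{The case of the hyperboloid.}
Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $-2\le\chi'<0$ in between. Put $\chi_R=\chi(r/R)$. We will use the following observation several times.

\medskip
{\bf Slow cutoff.} Consider $f_0(q)+\chi_Rf(q)$ on the shell $R<r<2R$, where $R\ge3\max|f|$ and $f$ is supported in $\{q<R\}$. Then $f(q)=0$ at every fixed point of the time one map in the shell. For if $f(q)\ne0$, the torus action is free at the point, and the flow turns the angle conjugate to $r$ by $\chi'f/R$, which is not an integer.

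\medskip
Let $\eta$ be as in Proposition \ref{displace}. Fix a smooth $\beta:\R\to[0,1]$, supported in $[-\eta/2,\eta/2]$ and equal to $1$ on $[-\eta/4,\eta/4]$, such that
\begin{equation}\label{beta}
\min(\beta,1-\beta)\le|\beta'| .
\end{equation}
This holds if each flank of $\beta$ is monotone, convex below height $\frac12$, and concave above it.

\begin{lemma}\label{heavy}
If $0\le t\le1$, $a\ge19$ and $R\ge3a$, then $c\big(a\beta(q-t)\chi_R\big)\ge a-9$.
\end{lemma}

{\bf Proof.} By slow cutoff, fixed points with $r>R$ have action zero. At a fixed point with $r\le R$, put $j=a\beta'(q-t)$. The mean index is $2j$ and the action is $a\beta-jq$. If $|j|\le3$, then by (\ref{beta}) the action lies within $9$ of $0$ or within $9$ of $a$. By (c1) the same is true of $c$. The two alternatives are exclusive and the set of parameters $(t,a,R)$ is connected. So it suffices to show that $c>9$ for one choice of parameters.

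The cone $\{q=0\}$ contains the Lagrangian torus $|z_0|^2=2$, $|z_1|=|z_2|=1$, and all its dilates. By (c6) and (c3), some $H$ supported in $\{|q|<\eta/4\}$ has $c(H)>9$. For $a$ and $R$ large, $H\le a\beta(q)\chi_R$. QED

\medskip
The next proposition says that a bump of height $A$ on top of the hyperboloid raises $c$ by about $A$, even when $A$ is far smaller than the height on which the bump stands.

\begin{proposition}\label{bump}
Let $f\ge0$ be smooth, supported in $[\frac12,2]$, and equal to a constant $a$ on $[\frac34,\frac54]$. Let $A\ge19$ and $w_0\in\C^2$. For all large $R$ there is a function $E$, compactly supported in
$$\{z_0\ne0,\ \ |q-1|<\eta,\ \ \pi|w-w_0|^2\le6A\},$$
such that $c\big(f(q)\chi_R+E\big)\ge a+A-60$.
\end{proposition}

{\bf Proof.} Choose unitary coordinates on $\C^2$ with $w_0$ on the first axis. Put $H=f(q)\chi_R$ and $\beta_1=\beta(q-1)$. We construct $E$ by shrinking, cutting and translating.

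For $3A\le R'\le R/3$ consider $H+A\beta_1\chi_{R'}$. By slow cutoff, the action of any fixed point is a critical value of $f-jq$ or of $f+A\beta_1-jq$, as functions of $q$, for some $j\in\Z$. These values form a null set independent of $R'$. Hence $c$ is independent of $R'$. At $R'=R/3$ the Hamiltonian dominates $(a+A)\beta_1\chi_{R/3}$. Lemma \ref{heavy} now gives
$$c(H+A\beta_1\chi_{3A})\ge a+A-9 .$$

Use a cutoff function of $|z_2|$ to write $A\beta_1\chi_{3A}=E_1+E_2$, with $E_1$ supported in $\{|z_2|\ge2\}$ and $E_2$ in $\{|z_2|\le3\}$. All these functions depend only on the $|z_j|$, so they Poisson commute. By (c3) and (c4),
$$c(H+E_1)\ge a+A-9-16\pi\ge a+A-60 .$$

On the open set $\mathcal O=\{|q-1|<\eta,\ |z_2|>1,\ r<R\}$ we have $z_0\ne0$ and $H\equiv a$. For $R$ large, the translations $(q,\vartheta,w)\mapsto(q,\vartheta,w+tw_0)$, $0\le t\le1$, keep the support of $E_1$ inside $\mathcal O$. They are generated by a linear function of $w$. Cutting that function off gives a Hamiltonian diffeomorphism supported in $\mathcal O$. It preserves $H$ and carries $E_1$ to the required function $E$. Apply (c3). QED

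\section{Closed orbits (step 4).}\label{closed}

We prove Theorem \ref{sphere}. For a closed orbit on $S$ with period $T$ and mean index $\Delta$, put $\rho=\Delta/2T$. Suppose, for a contradiction, that these numbers together with $1$ form a finite set $\mathcal R$. Let $C_1$ be the maximum of $|1/\rho-1|$ over the nonzero $\rho\in\mathcal R$.

\subsection{Truncation.}
For $0<\delta<\frac14$ define
$$G_\delta=q+\big(1-\chi(\sigma/\delta)\big)(G-q)\ \hbox{ on }\{q>0\},\qquad G_\delta=q\ \hbox{ on }\{q\le0\}.$$
This function is homogeneous of degree two and smooth off the origin. It equals $G$ where $\sigma\ge2\delta$ and $q$ where $\sigma\le\delta$. It still satisfies $q/C\le G_\delta\le Cq$ on $\{q>0\}$.

\begin{lemma}\label{trunc}
Given $T_0$, for all small $\delta$ every closed orbit on $\{G_\delta=1\}$ of period $T\le T_0$ satisfies $|\Delta-2\rho T|\le1$ for some $\rho\in\mathcal R$.
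\end{lemma}

{\bf Proof.} An orbit contained in $\{\sigma>2\delta\}$ is an orbit of $G$, and there is nothing to prove. By (\ref{asym}), for $q$ near $1$ and $|w|$ large, the function $G_\delta-q$ and its first two derivatives in $(q,\vartheta,w)$ are $O(1/|w|)$, uniformly in $\delta$. So an orbit which meets $\{\sigma\le2\delta\}$ has $1/|w|=O(\delta)$ throughout. Its winding number $j$ in $\vartheta$ is $T+O(\delta)$, and its linearized flow in these coordinates is within $O(\delta)$ of the identity.

The orbit is homotopic, within $\{q>0,\ z_0\ne0\}$, to a $j$-fold orbit of $q$, along which the coordinate frame is carried by $\varphi_q^t$. So the coordinate frame along the orbit has Maslov index $j$. Hence $\Delta=2j+o(1)=2T+o(1)$ as $\delta\to0$. QED

\subsection{Two Hamiltonians.}
We need to pass from $G_\delta$ to $q$ through Hamiltonians which are locally functions of one or the other. Let $J=[1/(4C),4C]$. Choose smooth functions $n$ and $m$ on $\R$ with
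\begin{align*}
&n(g)=g\ \hbox{ for }g\le-1\hbox{ and near }J,&& n(g)=0\ \hbox{ near }0\hbox{ and for }g\ge5C,\\
&m(q)=q\ \hbox{ for }q\ge6C^2,&& m(q)=0\ \hbox{ for }q\le5C^2 .
\end{align*}
Put $N=n(G_\delta)+m(q)$. It is smooth on $\C^3$. It equals $G_\delta$ near $\{G_\delta\in J\}$, and equals $q$ outside $\{-1\le q\le6C^2\}$. By homogeneity,
$$N-\lambda(X_N)=n(G_\delta)-G_\delta\,n'(G_\delta)+m(q)-q\,m'(q).$$
So there is a constant $C_0$, independent of $\delta$, with
\begin{equation}\label{C0}
|N-q|\le C_0,\qquad|N-\lambda(X_N)|\le C_0 .
\end{equation}

Fix $D>\max(C_0,\,8CC_1)$. Choose a smooth $b:\R\to[0,D]$, supported in $J$ and equal to $D$ on $[1/(2C),2C]$, such that $\{b\ge D/2\}$ is an interval on which $b$ is concave. Then for $g\in J$,
\begin{equation}\label{legendre}
|b'(g)|\le C_1\ \hbox{ and }\ b(g)-gb'(g)=D\quad\Longrightarrow\quad b'(g)=0 .
\end{equation}
Indeed $b(g)\ge D-4CC_1>D/2$, so concavity gives $D=b(1)\le b(g)+(1-g)b'(g)=D+b'(g)$. On the other hand $gb'(g)=b(g)-D\le0$.

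Define
$$K^\pm=\pm q+\chi_R\big(\pm(N-q)+b(G_\delta)\big).$$
The functions $n,m,b$ are now fixed. For each large integer $k$ we choose first $\delta$ and then $R$, as follows. Take $\delta$ so small that Lemma \ref{trunc} holds with $T_0=k(1+\max|b'|)$, and that the orbits of $G$ from $U_k$ stay in $\{\sigma>2\delta\}$ for time $k$. Take $R\ge\max(3k(C_0+D),7C^2)$ so large that these orbits stay in $\{r<R\}$, that $G_\delta=q$ on $\{r\ge R/2,\ q\le6C^2\}$, and that Proposition \ref{bump} applies below. Then
\begin{align*}
K^\pm&=\pm N+b(G_\delta)&&\hbox{for }r\le R,\\
K^\pm&=\pm q+\chi_Rf^\pm(q)&&\hbox{for }r\ge R/2,
\end{align*}
where $f^\pm(q)=\pm(n(q)+m(q)-q)+b(q)$. These formulas show that $K^+$ and $K^-$ Poisson commute, and that their flows preserve $\{r\le R\}$.

Let $\psi^\pm_k$ be the time $k$ map of $K^\pm$. Since $\varphi_q^k$ is the identity, $\psi_k^\pm$ is the endpoint of the path $\varphi_q^{\mp kt}\varphi_{K^\pm}^{kt}$, which is generated by the compactly supported Hamiltonian
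\begin{equation}\label{rotating}
k(K^\pm\mp q)\circ\varphi_q^{\pm kt}.
\end{equation}
So $c(\psi_k^\pm)$ is defined. A fixed point has the same action as its closed $K^\pm$-orbit, because $\varphi_q^t$ preserves $\lambda$ and $\lambda(X_q)=q$. Its mean index is that of the $K^\pm$-orbit, shifted by $\mp2k$.

\subsection{Growth of the two spectral numbers.}

\begin{lemma}\label{growth}
As $k\to\infty$,
$$c(\psi_k^+)+c(\psi_k^-)-2kD\to+\infty\qquad\hbox{and}\qquad c(\psi_k^\pm)/k\to D .$$
\end{lemma}

{\bf Proof.} The product $\psi_k^-\psi_k^+$ is generated by $2k\chi_Rb(G_\delta)$. Since $b(G_\delta)=D$ on $\{\frac12\le q\le2\}$, this Hamiltonian dominates $f(q)\chi_R$ for a function $f$ as in Proposition \ref{bump}, with $a=2kD$. Let $w_0$ be the center of $\Lambda_kB$, and let $7A_k$ be $\pi$ times its squared radius. The proposition gives a function $E$ supported in $U_k$, where $\chi_Rb(G_\delta)$ is constant.

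Near the orbits from $U_k$ we have $K^+=G+D$. So $\psi_k^+=\varphi_G^k$ on $U_k$, and $\psi_k^+$ displaces $U_k$ by Proposition \ref{displace}. By (c5), (c3) and (c2),
\begin{align*}
c(\psi_k^-)+c(\psi_k^+)&=c(\psi_k^-)+c(\psi_k^+\varphi_E^1)\\
&\ge c\big(2k\chi_Rb(G_\delta)+E\big)\ \ge\ 2kD+A_k-60 .
\end{align*}
Since $A_k\to\infty$, the first assertion holds.

Now let $\eps>0$. By (\ref{asym}) there is a ball about the origin, of radius $a_\eps$ independent of $\delta$, outside which $|G_\delta-q|\le\eps$ whenever $G_\delta\in J$. Where $G_\delta\notin J$ we have $K^\pm\mp q\le C_0<D$. So $K^\pm\mp q\le D+\eps$ outside that ball. Thus (\ref{rotating}) is dominated by a sum $H_1+H_2$ of compactly supported radial functions, with $H_1\le k(D+\eps)$ and $H_2$ supported in the open ball of radius $2a_\eps$. Radial functions commute, so (c2)--(c4) give
$$c(\psi_k^\pm)\le k(D+\eps)+4\pi a_\eps^2 .$$
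Hence $\limsup c(\psi_k^\pm)/k\le D$ for both signs. With the first assertion this proves the second. QED

\subsection{End of the proof.}
Fix a sign. Let $y_k$ be a fixed point of $\psi_k^\pm$ given by (c1). By Lemma \ref{growth} its action exceeds $kC_0$ for large $k$. This rules out three regions.

If $r\ge2R$, the action is zero. If $R<r<2R$, slow cutoff gives $f^\pm(q)=0$. Since $f^\pm=b$ on $J$, this forces $b(q)=b'(q)=0$ and $N=q$. The action is then $\pm k\chi_R(N-\lambda(X_N))$, which is at most $kC_0$. If $r\le R$ and $G_\delta\notin J$, the orbit is an orbit of $\pm N$, and (\ref{C0}) bounds its action by $kC_0$.

So $y_k$ lies in $\{r\le R\}$ on a level $G_\delta=g_k\in J$, where $K^\pm=\pm G_\delta+b(G_\delta)$. Its orbit is a closed orbit of $G_\delta$, followed for the signed time
$$T_k=k\big(\pm1+b'(g_k)\big),\qquad|T_k|\le T_0 .$$
Its action is
\begin{equation}\label{action}
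c(\psi_k^\pm)=k\big(b(g_k)-g_kb'(g_k)\big).
\end{equation}
By homogeneity we may rescale the orbit to the level $G_\delta=1$. Lemma \ref{trunc} and the index bound in (c1) give $|2\rho_kT_k\mp2k|\le7$ for some $\rho_k\in\mathcal R$. For large $k$ it follows that $\rho_k\ne0$ and
\begin{equation}\label{slope}
b'(g_k)=\pm(1/\rho_k-1)+O(1/k).
\end{equation}

Pass to a subsequence on which $\rho_k=\rho$ is constant and $g_k\to g$. Then $b'(g)=\pm(1/\rho-1)$, so $|b'(g)|\le C_1$. By (\ref{action}) and Lemma \ref{growth}, $b(g)-gb'(g)=D$. Now (\ref{legendre}) gives $\rho=1$. By (\ref{slope}) the numbers $kb'(g_k)$ are bounded, and (\ref{action}) yields
$$c(\psi_k^\pm)\le kD+O(1).$$
Passing to a further subsequence, we get this bound for both signs at once. That contradicts the first assertion of Lemma \ref{growth}. Theorem \ref{sphere} is proved. QED

\appendix
\section{Infinite fundamental group.}

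Here we finish the proof of Theorem \ref{main}. Rademacher and Taimanov \cite{RT} proved the corresponding statement for Finsler metrics. We combine their line of argument, and that of Bangert and Hingston \cite{BH}, with the Finsler approximation used in \cite{CGMS}.

Suppose that $\pi_1(M)$ is infinite and that $M$ has finitely many closed chains. The same is then true of its finite covers. By geometrization and the theorems on virtual Betti numbers \cite{AFW}, we may assume that $b_1(M)\ge2$, or that $M$ is a torus bundle with Anosov monodromy $\mathsf A\in SL(2,\Z)$, or that $M=S^2\times S^1$.

Every nontrivial free homotopy class contains a closed chain \cite[Corollary 5.2]{CGMS}. If $b_1\ge2$, the iterates of finitely many loops cannot represent all classes. For the torus bundle, a primitive vector $v$ in the fiber group $\Z^2$ is not a proper power in $\pi_1(M)$, and its conjugates are the vectors $\mathsf A^jv$. The $\mathsf A$-invariant form $\det(v,\mathsf Av)$ is unbounded on primitive vectors, so there are infinitely many such conjugacy classes. Both cases are thus impossible.

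Let $M=S^2\times S^1$. Call a piecewise smooth curve {\em admissible} if $\theta<0$ on its velocity. The Hamiltonians $G+\eps|p|_h$, with $G$ as in (\ref{G}), are dual to Finsler metrics $F_\eps$. These increase as $\eps\downarrow0$, and on admissible vectors they are at most the Kropina metric (\ref{kropina}).

We need a compactness statement. Take $F_\eps$-geodesic loops of bounded length in a fixed nontrivial class, with $\eps\to0$. Normalize their initial covectors by $|p|_h=1$. A subsequence converges to an orbit of $G$. The orbits in $\Sigma$ are constant, so the limit lies in $\{G>0\}$. It is a chain which returns to its starting point, and its length is the limit of the lengths. It is a closed chain if the loops were closed geodesics.

For $j\ge1$ let $\kappa_j^\eps$ be the least $F_\eps$-length of a loop of degree $j$ over $S^1$. Consider circles of such loops for which the resulting map $T^2\to S^2$ has degree one. Let $\tau_j^\eps$ be the minimax of $(\int_0^1F_\eps^2\,dt)^{1/2}$ over these families. By the usual critical point theory, both numbers are lengths of closed $F_\eps$-geodesics of degree $j$. Let $\kappa_j\le\tau_j$ be their monotone limits as $\eps\to0$. The number $\kappa_j$ is finite, and is the length of a closed chain.

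By the parametric $h$-principle for curves transverse to a contact structure \cite{EM}, there is a circle of admissible based loops of degree zero which sweeps out $S^2$ once. Join its base point to each of the finitely many closed chains and back, by admissible paths of total degree zero. Concatenation shows that $\tau_j-\kappa_j$ is bounded independently of $j$. By compactness, $\tau_j$ is also the length of a closed chain of degree $j$.

If $j$ is a large prime, every closed chain of degree $j$ is the $j$-th iterate of one of degree one. So $(\tau_j-\kappa_j)/j$ lies in a fixed finite set, and therefore $\tau_j=\kappa_j$ for some $j$.

Choose $y\in S^2$ outside the projections of the closed chains. Each of our families contains a loop meeting $\{y\}\times S^1$. Hence there are points of $\{y\}\times S^1$ at which the shortest $F_\eps$-loops of degree $j$ have lengths tending to $\kappa_j$. In the limit we get a chain of length $\kappa_j$ from a point of $\{y\}\times S^1$ to itself. No admissible loop of degree $j$ is shorter. Moving the base point, the first variation formula shows that the initial and final covectors agree. So this chain is closed, contrary to the choice of $y$. QED

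\bigskip
{\sc Open Problem.} Does every closed strictly pseudoconvex CR three-manifold have infinitely many closed chains? The drift of step 2 is local and does not depend on our hypotheses. Positivity was used to make the chain Hamiltonian homogeneous, and tightness to place its flow in $\C^3$.

\end{document}
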